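\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\re}{\upharpoonright}
\newcommand{\Marik}{Ma\v{r}\'{\i}k}
\newcommand{\covN}{\mathsf{cov}(\mathcal{N})}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\mc}{\mathfrak{mc}}

\begin{document}

\title[Products and regular Borel extensions]{Products of metric spaces, closed embeddings, and regular Borel extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


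\begin{abstract}
A Tychonoff space is \Marik\ if each of its Baire measures extends to a Borel measure that is inner regular with respect to the closed sets. It is an old problem whether every product of metrizable spaces is \Marik, open even for powers of the integers. We prove that such a product, with exactly $\kappa$ non-compact factors, is \Marik\ in each of the following cases:
\begin{itemize}
\item $\kappa<\aleph_\omega$,
\item $\kappa\geq\cccc$.
\end{itemize}
In particular, $\RRR^{\omega_1}$ and $\RRR^{[0,1]}$ are \Marik\ in $\ZFC$, and the whole problem has a positive answer if $\cccc<\aleph_\omega$. For Polish factors, the answer is also positive under Martin's Axiom and under $\covN<\aleph_\omega$. The case $\aleph_\omega\leq\kappa<\cccc$ is not decided here in $\ZFC$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

Throughout this article, spaces are Tychonoff, the factors of a product are non-empty, and measures are finite, non-negative and countably additive. A \emph{Baire measure} on a space is a measure on the $\sigma$-algebra generated by the zero sets. A Borel measure is \emph{regular} if the measure of each Borel set is the supremum of the measures of its closed subsets. Recall that $X$ is \emph{quasi-\Marik} if every Baire measure on $X$ extends to a Borel measure, and \emph{\Marik} if the extension can always be chosen to be regular.

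The terminology honors \Marik\ \cite{marik}, who obtained regular extensions on normal countably paracompact spaces. Measure-compact spaces (those on which every Baire measure is $\tau$-additive) are also \Marik. Neither criterion applies to $\RRR^\cccc$ or $\omega^\cccc$, since these spaces are not normal and not measure-compact (see \cite{moran} and \cite{kemperman_maharam}). Ohta and Tamano \cite{ohta_tamano} proved that every product of metrizable spaces is quasi-\Marik, which leaves the following problem: \emph{is every product of metrizable spaces \Marik? Is this at least true for the powers of $\omega$?} Both questions are recorded as open in \cite[Section 7.14]{bogachev}. Fremlin \cite{fremlin_1977} showed that powers of $\RRR$ with small uncountable exponent are consistently measure-compact, hence \Marik. But, as far as we know, no uncountable power of $\omega$ had been shown to be \Marik\ in $\ZFC$, and $\omega^\cccc$ had not been shown to be \Marik\ in any model. Our main result reads as follows.

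\begin{theorem}\label{theorem_main}
Let $X$ be a product of metrizable spaces, exactly $\kappa$ of which are non-compact. Then $X$ is \Marik\ in each of the following cases:
\begin{itemize}
\item $\kappa<\aleph_\omega$,
\item $\kappa\geq\cccc$,
\item The factors are Polish, and either $\MA$ holds or $\covN<\aleph_\omega$.
\end{itemize}
\end{theorem}
\begin{proof}
Discard the compact factors by Theorem \ref{theorem_aldaz}, then apply Corollary \ref{corollary_few}, Theorem \ref{theorem_many} or Corollary \ref{corollary_polish}.
\end{proof}

\begin{corollary}\label{corollary_main}
If $\cccc<\aleph_\omega$ then every product of metrizable spaces is \Marik.
\end{corollary}

For example, it is a theorem of $\ZFC$ that the law of an arbitrary real-valued stochastic process indexed by $[0,1]$ extends to a regular Borel measure on $\RRR^{[0,1]}$. No restriction is placed on the weights of the factors, so measurable cardinals play no role. On the other hand, Theorem \ref{theorem_main} falls short of a complete solution in $\ZFC$, because of the interval $\aleph_\omega\leq\kappa<\cccc$ (see Section \ref{section_questions}).

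The idea that we borrow comes from the work of Agostini, Medini and Zdomskyy \cite{amz} on the least $\kappa$ such that a given space has a closed embedding in $\RRR^\kappa$. They produce such embeddings by covering a remainder with $\kappa$ zero sets (see \cite[Theorem 3.2]{amz}), and they show how the absence of a generic filter can make a space closed (see \cite[Theorem 5.4]{amz}). We will use these two devices, in Sections \ref{section_many} and \ref{section_polish} respectively, to realize certain trees of uncountable height as closed subspaces of $\omega^\kappa$. The reason for wanting such a tree $T$ is that regular extensions are easier to find on $X\times T$ than on $X$. This will follow from the general construction of Section \ref{section_extensions}, which relies on the tools collected in Sections \ref{section_preliminaries} and \ref{section_coordinates}. In Section \ref{section_hiding}, we will return from $X\times T$ to $X$ by hiding closed copies of $T$ among the coordinates of $X$.

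\section{Preliminaries and terminology}\label{section_preliminaries}

We follow \cite{engelking} for topology and \cite{bogachev} for measure theory. We write $\MA$ for Martin's Axiom, and $\covN$ for the least number of null sets needed to cover $2^\omega$ with its usual measure. The following standard facts will be used freely:
\begin{itemize}
\item Baire measures are inner regular with respect to the zero sets,
\item The union of a $\sigma$-locally finite family of cozero sets is a cozero set,
\item A Borel measure is regular as soon as every open set can be approximated in measure by closed subsets,
\item In a product of separable metrizable spaces, the Baire $\sigma$-algebra is the product of the Borel $\sigma$-algebras of the factors.
\end{itemize}
The next result, taken from \cite{aldaz}, is only needed to dispose of compact factors.

\begin{theorem}[Aldaz]\label{theorem_aldaz}
The preimage of a \Marik\ space under an open perfect map is \Marik. In particular, the product of a \Marik\ space and a compact space is \Marik.
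\end{theorem}

Let $\mu$ be a Baire measure on $X$. We will say that $\mu$ is \emph{extendable} if it extends to a regular Borel measure. Given a Baire set $E$, define the Baire measure $\mu_E$ on $X$ by $\mu_E(B)=\mu(B\cap E)$.

\begin{lemma}\label{lemma_exhaustion}
Assume that for every non-zero Baire measure $\mu$ on $X$ there exists a Baire set $E$ such that $\mu_E$ is non-zero and extendable. Then $X$ is \Marik.
\end{lemma}
\begin{proof}
Given $\mu$, take a maximal pairwise disjoint family of such sets $E$. This family is countable, and the complement $R$ of its union is null, since otherwise the assumption could be applied to $\mu_R$. The sum of the regular extensions of the measures $\mu_E$ is a regular extension of $\mu$.
\end{proof}

\begin{lemma}\label{lemma_ideal}
Let $\mu$ be a Baire measure on $X$, let $\Omega\subseteq X$, and let $\II$ be a $\sigma$-ideal on $\Omega$. Assume that $\mu(E)=0$ whenever $E$ is a Baire set and $E\cap\Omega\in\II$. Then the sets $B\subseteq\Omega$ such that $B\triangle(E\cap\Omega)\in\II$ for some Baire set $E$ form a $\sigma$-algebra, on which $B\mapsto\mu(E)$ is a well-defined measure.
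\end{lemma}
\begin{proof}
The first assertion is clear. If $E$ and $E'$ correspond to the same set then $\mu(E\triangle E')=0$, and if they correspond to disjoint sets then $\mu(E\cap E')=0$. This gives the second assertion.
\end{proof}

Given a Baire measure $\mu$ on $X$ and a regular uncountable cardinal $\rho$, we will use the following terminology:
\begin{itemize}
\item A set is \emph{$\rho$-cozero} if it is the union of fewer than $\rho$ cozero sets,
\item An open set is \emph{hollow} if all of its cozero subsets are null,\footnote{\,Cozero sets are always meant to be cozero in the whole space $X$.}
\item $\mu$ is \emph{$\rho$-singular} if $X$ is a countable union of hollow $\rho$-cozero sets,
\item $\mu$ is \emph{$\rho$-smooth} if no non-zero measure of the form $\mu_E$ is $\rho$-singular.
\end{itemize}
Every Baire measure is $\omega_1$-smooth, and $\rho$-smoothness passes from $\mu$ to each $\mu_E$. For every open set $G$, fix a cozero set $G^-\subseteq G$ of largest possible measure. The following is a variant of the classical extension theorem for $\tau$-additive measures.

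\begin{lemma}\label{lemma_smooth}
Let $\mu$ be a $\rho$-smooth Baire measure on $X$. Then $\mu$ extends to a measure $\bar{\mu}$ on the $\sigma$-algebra generated by the $\rho$-cozero sets such that $\bar{\mu}(G)=\mu(G^-)$ for every $\rho$-cozero set $G$.
\end{lemma}
\begin{proof}
We will apply Lemma \ref{lemma_ideal} with $\Omega=X$ to the $\sigma$-ideal generated by the sets $G\setminus G^-$, where $G$ is $\rho$-cozero. Suppose that $E\subseteq\bigcup_{n\in\omega}(G_n\setminus G_n^-)$ for some Baire set $E$ with $\mu(E)>0$ and some $\rho$-cozero sets $G_n$. Choose zero sets $Z_n\subseteq G_n^-$ such that $\sum_{n\in\omega}\mu(G_n^-\setminus Z_n)<\mu(E)$, and then a zero set
$$
Z\subseteq E\setminus\bigcup_{n\in\omega}(G_n^-\setminus Z_n)
$$
of positive measure. The $\rho$-cozero sets $X\setminus Z$ and $G_n\setminus Z_n$ for $n\in\omega$ cover $X$. If $V\subseteq G_n\setminus Z_n$ is cozero then $V\cap Z\subseteq V\setminus G_n^-$, and the latter set is null by the choice of $G_n^-$. So all members of this cover are hollow for $\mu_Z$, contradicting $\rho$-smoothness.
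\end{proof}

\begin{corollary}\label{corollary_smooth}
Let $\kappa$ be an infinite cardinal, and let $X$ be a product of $\kappa$ metrizable spaces. Then every $\kappa^+$-smooth Baire measure on $X$ is extendable. If every $\kappa^+$-singular Baire measure on $X$ is extendable as well, then $X$ is \Marik.
\end{corollary}
\begin{proof}
An open set that depends on finitely many coordinates is cozero. Since there are only $\kappa$ finite sets of coordinates, every open set is $\kappa^+$-cozero. Hence $\bar{\mu}$ is a Borel measure when $\mu$ is $\kappa^+$-smooth, and it is regular because each $G^-$ is a countable union of closed sets. The second assertion now follows from Lemma \ref{lemma_exhaustion}.
\end{proof}

\section{Selecting coordinates}\label{section_coordinates}

We will often need to modify a point outside of a small set of coordinates without affecting its membership in certain sets. When the factors are not separable, the set of coordinates has to depend on the point. This section sets up the necessary bookkeeping, which is modeled on the closing-off arguments used for $\Sigma$-products (see \cite{ulmer} and \cite{gulko}).

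In this section and the next two, $X=\prod_{i\in I}X_i$ is a product of metrizable spaces and $\rho$ is a regular uncountable cardinal. We will also assume that
\begin{equation}\tag{$\dagger$}
\text{$\rho$ is a successor cardinal or every $X_i$ is separable.}
\end{equation}
Set $X_J=\prod_{i\in J}X_i$ for $J\subseteq I$. For every $a\in[I]^{<\omega}$, fix a base $\BB_a=\bigcup_{n\in\omega}\BB_{a,n}$ for $X_a$ consisting of non-empty sets, where each $\BB_{a,n}$ is locally finite. Define
$$
\PPP=\{(a,V):a\in[I]^{<\omega}\text{ and }V\in\BB_a\}.
$$
Given $p=(a,V)\in\PPP$, set $a_p=a$ and $[p]=\{x\in X:x\re a\in V\}$.

A \emph{rule} is a function $\phi:\PPP\longrightarrow[I]^{<\rho}$. Write $\phi\leq\psi$ if $\phi(p)\subseteq\psi(p)$ for every $p$, and notice that any collection of fewer than $\rho$ rules has an upper bound. A set $S\subseteq I$ is \emph{$\phi$-closed at} $x\in X$ if $\phi(p)\subseteq S$ whenever $a_p\subseteq S$ and $x\in[p]$. This property depends only on $x\re S$. We will denote by $S_\phi(x)$ the smallest set that is $\phi$-closed at $x$. If $\phi\leq\psi$ then $S_\psi(x)$ is $\phi$-closed at $x$, so $S_\phi(x)\subseteq S_\psi(x)$.

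\begin{lemma}\label{lemma_small}
Let $\phi$ be a rule, and let $Y\subseteq X$ have separable projection on $X_a$ for every finite $a$. Then $|\bigcup_{x\in Y}S_\phi(x)|<\rho$.
\end{lemma}
\begin{proof}
Since $\BB_a$ is point-countable, for each $a$ there are only countably many $p$ such that $a_p=a$ and $[p]\cap Y\neq\varnothing$. Closing off in $\omega$ steps under the corresponding sets $\phi(p)$ gives a set of size less than $\rho$ that is $\phi$-closed at every point of $Y$.
\end{proof}

We will say that $\phi$ \emph{determines} $E\subseteq X$ if the equivalence $x\in E\leftrightarrow y\in E$ holds whenever $S$ is $\phi$-closed at $x$ and $y\re S=x\re S$.

\begin{lemma}\label{lemma_determine}
Every Baire set and every $\rho$-cozero set is determined by some rule.
\end{lemma}
\begin{proof}
The class of sets determined by some rule is closed under complements and unions of size less than $\rho$. So it is enough to consider the zero set of a continuous $f:X\longrightarrow\RRR$. For every $p\in\PPP$ and every rational $q$ such that $[p]\cap\{f>q\}\neq\varnothing$, choose a non-empty open subset $W_{p,q}$ of this intersection that depends on finitely many coordinates. Let $\phi(p)$ be the countable set of all the coordinates used as $q$ varies.

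Let $S$ be $\phi$-closed at $x$, and let $y\re S=x\re S$. Suppose that $f(x)<q<f(y)$ for some rational $q$. By continuity, there exists $p$ such that $a_p\subseteq S$, $x\in[p]$, and $f(z)<q$ for every $z\in[p]$ that agrees with $x$ outside of $S$. Since $y\in[p]$, the set $W_{p,q}$ is defined. It depends only on coordinates in $S$, so it contains a point that agrees with $x$ outside of $S$. This is a contradiction. By symmetry, $f(x)=f(y)$.
\end{proof}

\begin{lemma}\label{lemma_diagonal}
Let $\phi$ be a rule, and let $G_a$ for $a\in[I]^{<\omega}$ be $\rho$-cozero sets. Then
$$
G=\{x\in X:x\in G_a\text{ for some finite }a\subseteq S_\phi(x)\}
$$
is a $\rho$-cozero set.
\end{lemma}
\begin{proof}
Define a \emph{derivation} to be a finite (possibly empty) sequence $s=(p_0,\ldots,p_{k-1})$ in $\PPP$ such that $a_{p_\ell}\subseteq\bigcup_{m<\ell}\phi(p_m)$ for each $\ell<k$. Set $[s]=\bigcap_{\ell<k}[p_\ell]$ and $\phi(s)=\bigcup_{\ell<k}\phi(p_\ell)$. A concatenation of derivations is a derivation. Hence, for each $x$, the sets $\phi(s)$ with $x\in[s]$ form a directed family. Its union is $\phi$-closed at $x$ and is contained in $S_\phi(x)$, so it equals $S_\phi(x)$. Therefore
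$$
G=\bigcup\{[s]\cap G_a:s\text{ is a derivation and }a\in[\phi(s)]^{<\omega}\}.
$$
If the factors are separable then each $\BB_a$ is countable, so there are fewer than $\rho$ derivations, and we are done.

By $(\dagger)$, we can now assume that $\rho=\lambda^+$. Allowing repetitions, write $[\phi(s)]^{<\omega}=\{a(s,\xi):\xi<\lambda\}$ and $G_a=\bigcup_{\zeta<\lambda}G_{a,\zeta}$, where each $G_{a,\zeta}$ is cozero. Call a set $\DD$ of derivations \emph{locally finite} if the indexed family $([s]:s\in\DD)$ is locally finite. In this case, so is
$$
\{s^\frown(a(s,\xi),V):s\in\DD\text{ and }V\in\BB_{a(s,\xi),n}\}
$$
for all $\xi<\lambda$ and $n\in\omega$. By induction on length, the set of all derivations is the union of at most $\lambda$ locally finite sets $\DD$. So $G$ is the union of at most $\lambda$ cozero sets of the form $\bigcup_{s\in\DD}([s]\cap G_{a(s,\xi),\zeta})$.
\end{proof}

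\section{Constructing regular extensions}\label{section_extensions}

The measure constructed below is a relative of Dieudonn\'e's measure on $\omega_1$. Informally, one takes a $\mu$-random point, keeps a small but sufficiently rich set of its coordinates, and resets the others to default values. The main point is that a suitable cover by $\rho$ null sets forces the resulting measure to be regular.

The default values will be allowed to depend on the point. Fix $J\subseteq I$, a subspace $T$ of $X_J$, and a continuous function $e:T\longrightarrow X$ such that $e(t)\re J$ does not depend on $t$. Set $\Omega=\{y\in X:y\re J\in T\}$, and write $e_y=e(y\re J)$ for $y\in\Omega$. We will say that $y\in\Omega$ is \emph{idle} at $i\in I$ if $y(i)=e_y(i)$, and idle on a set if it is idle at each of its elements. These are closed conditions in $\Omega$. Given a rule $\psi$ and $x\in X$, define
$$
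\Omega_\psi(x)=\{y\in\Omega:y\text{ agrees with }x\text{ on }S_\psi(x)\text{ and is idle on }I\setminus S_\psi(x)\}.
$$

\begin{theorem}\label{theorem_extension}
Let $\mu$ be a $\rho$-smooth Baire measure on $X$ with the following properties:
\begin{enumerate}
\item For all sufficiently large rules $\psi$, every set of positive $\bar{\mu}$-measure contains a point $x$ such that $\Omega_\psi(x)\neq\varnothing$,
\item $\Omega$ is covered by cozero sets $O_{n,\xi}$ for $n\in\omega$ and $\xi<\rho$ such that $\bigcup_{\xi<\rho}O_{n,\xi}$ is hollow for each $n$.
\end{enumerate}
Then there exists a regular Borel measure $\nu$ on $\Omega$ with the following properties:
\begin{enumerate}
\item[(3)] $\nu(E\cap\Omega)=\mu(E)$ for every Baire subset $E$ of $X$,
\item[(4)] If $N_i$ for $i\in I$ are $\rho$-cozero subsets of $X$ with hollow union, then
$$
F=\{y\in\Omega:\forall i\in I\,(y\in N_i\rightarrow y\text{ is idle at }i)\}
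$$
is closed in $\Omega$ and $\nu(\Omega\setminus F)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Declare $B\subseteq\Omega$ to be \emph{negligible} if there exists a rule $\phi$ such that, for every $\psi\geq\phi$, the equality $B\cap\Omega_\psi(x)=\varnothing$ holds for $\bar{\mu}$-almost every $x$. Since countably many rules have an upper bound, the negligible sets form a $\sigma$-ideal.

\noindent\textbf{Claim 1.} If $E$ is a Baire set and $E\cap\Omega$ is negligible, then $\mu(E)=0$.

\noindent\textit{Proof.} Suppose that $\mu(E)>0$. Let $\psi$ be a sufficiently large rule, which we can assume to determine $E$ by Lemma \ref{lemma_determine}. By condition $(1)$, there exists $x\in E$ such that $\Omega_\psi(x)$ is non-empty and disjoint from $E$. But $\Omega_\psi(x)\subseteq E$, because $\psi$ determines $E$. $\blacksquare$

\noindent\textbf{Claim 2.} If $N_i$ for $i\in I$ and $F$ are as in condition $(4)$, then $F$ is closed in $\Omega$ and $\Omega\setminus F$ is negligible.

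\noindent\textit{Proof.} The set $F$ is closed because each $N_i$ is open. Fix a rule $\phi_i$ that determines $N_i$ for each $i$, and set
$$
\phi(p)=\bigcup\{\phi_i(q):i\in a_p,\ q\in\PPP,\ a_q\subseteq a_p\text{ and }[p]\subseteq[q]\}.
$$
Since the bases are point-countable, this is a countable union, so $\phi$ is a rule.

Let $\psi\geq\phi$. We first check that $S_\psi(x)$ is $\phi_i$-closed at $x$ whenever $i\in S_\psi(x)$. Given $q$ such that $a_q\subseteq S_\psi(x)$ and $x\in[q]$, choose $p$ such that $a_p=a_q\cup\{i\}$ and $x\in[p]\subseteq[q]$. Then $\phi_i(q)\subseteq\phi(p)\subseteq S_\psi(x)$, as required.

By Lemma \ref{lemma_diagonal}, the set $G=\{x\in X:x\in N_i\text{ for some }i\in S_\psi(x)\}$ is $\rho$-cozero. It is also hollow, hence $\bar{\mu}(G)=0$. Let $x\notin G$ and $y\in\Omega_\psi(x)$. If $i\in S_\psi(x)$ then $x\notin N_i$, so $y\notin N_i$ by the previous paragraph. If $i\notin S_\psi(x)$ then $y$ is idle at $i$. Thus $y\in F$. $\blacksquare$

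Now fix an open subset $U$ of $\Omega$. Say that $b\in[I]^{<\omega}$ \emph{works} for $p\in\PPP$ if every $z\in\Omega\cap[p]$ that is idle on $b$ belongs to $U$. Call $p$ \emph{good} if there exists a sequence $(b_{p,\xi}:\xi<\rho)$ of pairwise disjoint sets that work for $p$, and fix such a sequence for each good $p$. The constant sequence with value $\varnothing$ is allowed here. If $p$ is good, set $\phi_0(p)=\varnothing$. Otherwise, let $\phi_0(p)$ be the union of a maximal pairwise disjoint family of sets that work for $p$. In this case, $\phi_0(p)$ has size less than $\rho$ and meets every set that works for $p$.

Given a rule $\psi$, define
$$
A_\psi=\{x\in X:x\in[p]\text{ for some good }p\text{ with }a_p\subseteq S_\psi(x)\}.
$$
These sets are $\rho$-cozero by Lemma \ref{lemma_diagonal}, and they increase with $\psi$. So we can fix $\phi\geq\phi_0$ such that $\bar{\mu}(A_\phi)$ is as large as possible. Set $A=(A_\phi)^-$. Then $A$ is a cozero set, and $\bar{\mu}(A_\psi\setminus A)=0$ for every $\psi\geq\phi$.

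\noindent\textbf{Claim 3.} $U\setminus A$ is negligible.

\noindent\textit{Proof.} Let $\psi\geq\phi$ be a rule that determines $A$. It will suffice to prove that $x\in A_\psi$ whenever $U\cap\Omega_\psi(x)\neq\varnothing$. Indeed, almost every such $x$ will then belong to $A$, in which case $\Omega_\psi(x)\subseteq A$.

So let $y\in U\cap\Omega_\psi(x)$, and set $S=S_\psi(x)$. Choose a finite $c\subseteq I$ and open neighborhoods $W_i$ of $y(i)$ for $i\in c$ such that
$$
\{z\in\Omega:z(i)\in W_i\text{ for all }i\in c\}\subseteq U.
$$
Notice that $e_y(i)=y(i)\in W_i$ for $i\in c\setminus S$. Since $e$ is continuous, there exist a finite $d\subseteq J$ and open neighborhoods $W'_j$ of $y(j)$ for $j\in d$ such that every $z\in\Omega$ satisfies
$$
\big(\forall j\in d\ z(j)\in W'_j\big)\rightarrow\big(\forall i\in c\setminus S\ e_z(i)\in W_i\big).
$$
Set $b=(c\cup d)\setminus S$. Choose $p$ such that $a_p=(c\cup d)\cap S$, $y\in[p]$, and every $z\in[p]$ satisfies $z(i)\in W_i$ for $i\in c\cap S$ and $z(j)\in W'_j$ for $j\in d\cap S$.

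To see that $b$ works for $p$, let $z\in\Omega\cap[p]$ be idle on $b$. If $j\in d\setminus S$ then $z(j)=e_z(j)=e_y(j)=y(j)$, where the middle equality holds because $j\in J$. Hence $z(j)\in W'_j$ for all $j\in d$. It follows that $z(i)=e_z(i)\in W_i$ for all $i\in c\setminus S$, so $z\in U$.

Finally, we have $x\in[p]$ and $a_p\subseteq S$, hence $\phi_0(p)\subseteq S$. Since $b$ works for $p$ and misses $S$, we conclude that $p$ is good. Therefore $x\in A_\psi$. $\blacksquare$

\noindent\textbf{Claim 4.} There exists a closed subset $F$ of $\Omega$ such that $\Omega\setminus F$ is negligible and $A\cap F\subseteq U$.

\noindent\textit{Proof.} Given $n\in\omega$, $i\in I$ and $a\in[I]^{<\omega}$, set
$$
G^{n,i}_a=\bigcup\{[p]\cap O_{n,\xi}:p\text{ is good},\ a_p=a,\ \xi<\rho\text{ and }i\in b_{p,\xi}\}.
$$
For each $p$ there is at most one $\xi$ such that $i\in b_{p,\xi}$. So this union is $\sigma$-locally finite, hence cozero. By Lemma \ref{lemma_diagonal}, the sets
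$$
N^n_i=\{x\in X:x\in G^{n,i}_a\text{ for some finite }a\subseteq S_\phi(x)\}
$$
are $\rho$-cozero. Moreover, $\bigcup_{i\in I}N^n_i$ is hollow, as it is contained in $\bigcup_{\xi<\rho}O_{n,\xi}$. Let $F_n$ be the closed set associated to $(N^n_i:i\in I)$ as in condition $(4)$, and set $F=\bigcap_{n\in\omega}F_n$. By Claim 2, $\Omega\setminus F$ is negligible.

Let $y\in A\cap F$. Since $y\in A_\phi$, there exists a good $p$ such that $y\in[p]$ and $a_p\subseteq S_\phi(y)$. By condition $(2)$, there exist $n$ and $\xi$ such that $y\in O_{n,\xi}$. Then $y\in N^n_i$ for every $i\in b_{p,\xi}$, so $y$ is idle on $b_{p,\xi}$. Since this set works for $p$, we have $y\in U$. $\blacksquare$

Let $\nu$ be the measure given by Claim 1 and Lemma \ref{lemma_ideal}. By Claims 3 and 4, the set $U\triangle(A\cap\Omega)$ is negligible. Since $U$ was arbitrary, $\nu$ is defined on all Borel subsets of $\Omega$. Furthermore, $A\cap F$ is a countable union of closed subsets of $\Omega$, it is contained in $U$, and it has the same measure as $U$. So the restriction of $\nu$ to the Borel sets is regular. Condition $(3)$ holds by construction, and condition $(4)$ holds by Claim 2.
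\end{proof}

\begin{corollary}\label{corollary_few}
Every product of fewer than $\aleph_\omega$ metrizable spaces is \Marik.
\end{corollary}
\begin{proof}
Let $\mu$ be a non-zero Baire measure on a product $X$ of $\kappa<\aleph_\omega$ metrizable spaces. Adding trivial factors, we can assume that $\kappa$ is infinite. We will verify the assumption of Lemma \ref{lemma_exhaustion}. By Corollary \ref{corollary_smooth}, we can assume that $\mu$ is not $\kappa^+$-smooth. Let $\rho$ be the least infinite cardinal such that $\mu$ is not $\rho^+$-smooth. Then $\omega<\rho\leq\kappa$, so $\rho$ is a successor cardinal, and $\mu$ is $\rho$-smooth by minimality.

Choose $E$ such that $\mu_E$ is non-zero and $\rho^+$-singular. Apply Theorem \ref{theorem_extension} to $\mu_E$, with $J=\varnothing$, $\Omega=X$ and $e$ constant. Condition $(1)$ holds because each $\Omega_\psi(x)$ is a singleton, while condition $(2)$ is exactly $\rho^+$-singularity. Hence $\mu_E$ is extendable.
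\end{proof}

\section{Hiding a tree}\label{section_hiding}

For larger products, the cardinal $\rho$ in the last proof might be singular. Our remedy is to let an auxiliary tree supply the cover required by condition $(2)$, and then to get rid of the tree by means of closed embeddings.

Let $Q=(\omega\cup\{\ast\})^\rho$, where $\omega\cup\{\ast\}$ is discrete, so that $Q$ is homeomorphic to $\omega^\rho$. Identify each $t\in\omega^\alpha$, where $\alpha\leq\rho$, with the point of $Q$ that extends $t$ and takes the value $\ast$ on $\rho\setminus\alpha$. By a \emph{tree} we will mean a non-empty $T\subseteq\omega^{<\rho}$ that is closed under initial segments, with the topology inherited from $Q$. Assuming that $I\cap\rho=\varnothing$, we view $X\times Q$ as a product indexed by $I\cup\rho$. This product also satisfies $(\dagger)$, and from now on rules will refer to it.

\begin{theorem}\label{theorem_hiding}
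Assume that $|I|=\kappa$ is infinite and that no $X_i$ is compact. Let $\mu$ be a $\kappa^+$-singular Baire measure on $X$, and let $T$ be a tree that is homeomorphic to a closed subspace of $\omega^\kappa$. Assume that there exists a $\rho$-smooth Baire measure $\sigma$ on $X\times Q$, with marginal $\mu$ on $X$, that has the following properties:
\begin{enumerate}
\item[(A)] $U\times Q$ is hollow for $\sigma$ whenever $U$ is hollow for $\mu$,
\item[(B)] $X\times(Q\setminus\omega^\rho)$ is hollow for $\sigma$,
\item[(C)] For every rule $\psi$ and every set $E$ of positive $\bar{\sigma}$-measure, there exist $(x,u)\in E$ and $\beta<\rho$ such that $S_\psi(x,u)\cap\rho\subseteq\beta$ and $u\re\beta\in T\cap\omega^\beta$.
\end{enumerate}
Then $\mu$ is extendable.
\end{theorem}
\begin{proof}
Fix cozero sets $V_{n,j}$ for $n\in\omega$ and $j<\kappa$ that cover $X$, such that $\bigcup_{j<\kappa}V_{n,j}$ is hollow for each $n$. Partition $I$ into sets $I_{n,j}$ of size $\kappa$. Every non-compact metrizable space contains a closed copy of $\omega$, so there exist closed embeddings $c_{n,j}:T\longrightarrow X_{I_{n,j}}$. Define $e:T\longrightarrow X\times Q$ by letting $e(t)$ agree with $c_{n,j}(t)$ on each $I_{n,j}$ and take the value $\ast$ on $\rho$. We are now in the setting of Section \ref{section_extensions}, with $J=\rho$ and $\Omega=X\times T$.

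\noindent\textbf{Claim 1.} The measure $\sigma$ satisfies conditions $(1)$ and $(2)$ of Theorem \ref{theorem_extension}.

\noindent\textit{Proof.} Consider the rule $\phi(p)=\{\zeta<\rho:\zeta<\xi\text{ for some }\xi\in a_p\cap\rho\}$. Let $\psi\geq\phi$, let $E$ have positive $\bar{\sigma}$-measure, and take $(x,u)$ and $\beta$ as in condition (C). Set $S=S_\psi(x,u)$. By the choice of $\phi$, the set $S\cap\rho$ is an ordinal $\alpha\leq\beta$, so $t=u\re\alpha\in T$. Let $x'\in X$ agree with $x$ on $I\cap S$ and with $e(t)$ on $I\setminus S$. Then $(x',t)\in\Omega_\psi(x,u)$, which proves condition $(1)$. As for condition $(2)$, the clopen sets $\{(x,u):u(\xi)=\ast\}$ for $\xi<\rho$ cover $\Omega$, and their union is hollow by condition (B). $\blacksquare$

Let $\nu$ be the resulting regular Borel measure on $X\times T$. For each $n$, apply condition $(4)$ with $N_i=V_{n,j}\times Q$ if $i\in I_{n,j}$ for some $j$, and $N_i=\varnothing$ for all other $i\in I\cup\rho$. This is legitimate by condition (A). Intersecting over $n$ shows that
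$$
F=\{(x,t)\in X\times T:x\re I_{n,j}=c_{n,j}(t)\text{ whenever }x\in V_{n,j}\}
$$
is a closed set of full measure. Denote by $\pi:X\times T\longrightarrow X$ the projection.

\noindent\textbf{Claim 2.} If $H\subseteq F$ is closed then $\pi[H]$ is closed in $X$.

\noindent\textit{Proof.} Let $(x_k,t_k)$ be a net in $H$ such that $x_k$ converges to $x\in X$. Choose $n$ and $j$ such that $x\in V_{n,j}$. Eventually $x_k\in V_{n,j}$, hence $c_{n,j}(t_k)=x_k\re I_{n,j}$. So the net $c_{n,j}(t_k)$ converges. Since $c_{n,j}$ is a closed embedding, $t_k$ converges to some $t\in T$, and $(x,t)\in H$. $\blacksquare$

By condition $(3)$, the image of $\nu$ under $\pi$ is a Borel extension of $\mu$. To see that it is regular, let $B\subseteq X$ be Borel and let $\varepsilon>0$. Choose a closed $H\subseteq F\cap\pi^{-1}[B]$ such that $\nu(\pi^{-1}[B]\setminus H)<\varepsilon$. Then $\pi[H]$ is a closed subset of $B$ by Claim 2, and $\nu(\pi^{-1}[B\setminus\pi[H]])<\varepsilon$.
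\end{proof}

\section{At least continuum many factors}\label{section_many}

In this section $\rho=\omega_1$, and we will exhibit a single tree that handles all products with at least $\cccc$ non-compact factors. It is in the spirit of Haydon's examples concerning measure-compactness (see \cite{haydon}).

Partition $2^\omega$ into $\omega_1$ Bernstein sets, and let $g:2^\omega\longrightarrow\omega_1\setminus\omega$ be a surjection that has them as its fibers. Each fiber of $g$ meets every Borel set of positive measure. Given $r\in 2^\omega$, denote by $\hat{r}\in\omega^{\omega_1}$ the extension of $r$ by zeros. Define
$$
T=\{\hat{r}\re\alpha:r\in 2^\omega\text{ and }\alpha\leq g(r)\}.
$$
The proof of the next lemma follows that of \cite[Theorem 3.2]{amz}.

\begin{lemma}\label{lemma_tree}
The tree $T$ is homeomorphic to a closed subspace of $\omega^\cccc$.
\end{lemma}
\begin{proof}
Set $K=\{\hat{r}\re\alpha:r\in 2^\omega\text{ and }\alpha\leq\omega_1\}$. This set consists of the points of $\{0,1,\ast\}^{\omega_1}$ that omit the value $1$ on $\omega_1\setminus\omega$ and take the value $\ast$ exactly on a (possibly empty) final segment. Hence $K$ is compact. Furthermore, $K\setminus T$ is the union of the sets
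$$
Z_r=\{t\in K:t\re\omega=r\text{ and }t(g(r))=0\}
$$
for $r\in 2^\omega$. Each $Z_r$ is a countable intersection of clopen sets, so there exists a continuous $f_r:K\longrightarrow\omega+1$ such that $f_r^{-1}(\omega)=Z_r$. The function $t\mapsto(t,(f_r(t):r\in 2^\omega))$ embeds $K$ as a compact subspace of $Q\times(\omega+1)^{2^\omega}$. The image of $T$ is the intersection of this subspace with $Q\times\omega^{2^\omega}$, and the latter space is homeomorphic to $\omega^\cccc$.
\end{proof}

\begin{theorem}\label{theorem_many}
Every product of at least $\cccc$ non-compact metrizable spaces is \Marik.
\end{theorem}
\begin{proof}
Let $X$ be such a product, with $\kappa$ factors. By Corollary \ref{corollary_smooth}, it is enough to extend a given $\kappa^+$-singular Baire measure $\mu$. By Lemma \ref{lemma_tree}, it only remains to find a measure $\sigma$ as in Theorem \ref{theorem_hiding}.

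Denote by $m$ the usual measure on $2^\omega$. A continuous $f:X\times 2^\omega\longrightarrow\RRR$ is the pointwise limit of the functions $(x,r)\mapsto f(x,(r\re n)^\frown(0,0,\ldots))$, so it is measurable for the product of the two Baire $\sigma$-algebras. Therefore, we can define the Baire measure $\sigma$ as the image of $\mu\otimes m$ under the continuous map $(x,r)\mapsto(x,\hat{r})$. Its marginal on $X$ is $\mu$. Since $\rho=\omega_1$, the measure $\sigma$ is automatically $\rho$-smooth, and $\bar{\sigma}=\sigma$.

Condition (A) follows from Fubini's Theorem, because the sections of a cozero set are cozero. Condition (B) holds because each $\hat{r}\in\omega^{\omega_1}$. To check condition (C), let $\psi$ be a rule and let $\sigma(E)>0$. By Fubini's Theorem, there exists $x\in X$ such that $R=\{r\in 2^\omega:(x,\hat{r})\in E\}$ has positive measure. Applying Lemma \ref{lemma_small} to $\{(x,\hat{r}):r\in 2^\omega\}$ yields $\beta<\omega_1$ such that $S_\psi(x,\hat{r})\cap\omega_1\subseteq\beta$ for every $r$. Finally, choose $r\in R$ such that $g(r)\geq\beta$. Then $(x,\hat{r})\in E$ and $\hat{r}\re\beta\in T$.
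\end{proof}

\section{Polish factors}\label{section_polish}

When the factors are Polish, a different tree gives information below $\cccc$. As in \cite[Section 5]{amz}, closedness will come from the non-existence of a generic filter.

Given a Baire probability measure $\eta$ on $\omega^\lambda$, denote by $\PPP(\eta)$ the set of finite partial functions $s$ from $\lambda$ to $\omega$ such that $\eta(\{u\in\omega^\lambda:s\subseteq u\})>0$, ordered by reverse inclusion. The \emph{support} of $\eta$ is the set of those $u\in\omega^\lambda$ all of whose finite restrictions belong to $\PPP(\eta)$. Let $\mc$ be the least $\lambda$ such that some Baire probability measure on $\omega^\lambda$ has empty support. Equivalently, this is the least $\lambda$ such that $\omega^\lambda$ is not measure-compact. The next two facts are essentially known (see \cite{fremlin_1977} and \cite[533J]{fremlin_book}), and we include their short proofs for completeness.

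\begin{proposition}\label{proposition_mc}
The inequalities $\omega_1\leq\mc\leq\covN$ hold, and $\MA$ implies $\mc=\cccc$.
\end{proposition}
\begin{proof}
The first inequality holds because $\omega^\omega$ is Lindel\"of. Next, let $N_\xi$ for $\xi<\lambda$ be null sets that cover $2^\omega$. For each $\xi$, choose pairwise disjoint compact sets $K_{\xi,n}\subseteq 2^\omega\setminus N_\xi$ for $n\geq 1$ whose union has full measure. Set $h(r)(\xi)=n$ if $r\in K_{\xi,n}$, and $h(r)(\xi)=0$ if there is no such $n$. Let $\eta$ be the image of the usual measure under $h$. If $u$ were in the support of $\eta$, the sets $K_{\xi,u(\xi)}$ would have the finite intersection property, and a point in their intersection would avoid every $N_\xi$. Hence $\mc\leq\lambda$.

Finally, for any Baire probability measure $\eta$ on $\omega^\lambda$, the partial order $\PPP(\eta)$ is ccc, and for each $\xi<\lambda$ the conditions defined at $\xi$ form a dense set. If $\MA$ holds and $\lambda<\cccc$ then some filter meets all of these sets, and its union is in the support of $\eta$.
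\end{proof}

\begin{lemma}\label{lemma_polish}
Let $\mu$ be a non-zero Baire measure on a product $X$ of Polish spaces. Then $X$ is not the union of fewer than $\mc$ null cozero sets.
\end{lemma}
\begin{proof}
The members of such a cover would all depend on a single set $D$ of fewer than $\mc$ coordinates. For each $i\in D$, fix a continuous surjection $\omega^\omega\longrightarrow X_i$ with a Borel right inverse (see \cite[Theorem 7.9 and Corollary 15.2]{kechris}). The right inverses carry the marginal of $\mu$ on $X_D$ to a non-zero Baire measure on $(\omega^\omega)^D$, and the cover pulls back along the surjections to a cover by null cozero sets. After normalizing, this contradicts $|\omega\times D|<\mc$.
\end{proof}

\begin{theorem}\label{theorem_polish}
Let $X$ be a product of $\kappa$ non-compact Polish spaces. If $\kappa<\mc$ or $\mc$ is regular, then $X$ is \Marik.
\end{theorem}
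\begin{proof}
We can assume that $\kappa$ is infinite. By Corollary \ref{corollary_smooth}, it is enough to extend a given non-zero $\kappa^+$-singular Baire measure $\mu$. By Lemma \ref{lemma_polish}, there is no such measure when $\kappa<\mc$. So assume that $\rho=\mc$ is regular and $\rho\leq\kappa$. Fix a Baire probability measure $\eta$ on $\omega^\rho$ with empty support, and define
$$
T=\{t\in\omega^{<\rho}:\text{every finite restriction of }t\text{ belongs to }\PPP(\eta)\}.
$$

\noindent\textbf{Claim.} $T$ is closed in $Q$, hence homeomorphic to a closed subspace of $\omega^\kappa$.

\noindent\textit{Proof.} If $u$ is in the closure of $T$ then $u^{-1}(\ast)$ is a final segment of $\rho$, and every finite restriction of $u$ that omits the value $\ast$ belongs to $\PPP(\eta)$. This final segment is non-empty because $\eta$ has empty support. Therefore $u\in T$. $\blacksquare$

Let $\sigma$ be the image of $\mu\otimes\eta$ under the inclusion of $X\times\omega^\rho$ in $X\times Q$. Since the factors are separable, this is a Baire measure, and its marginal on $X$ is $\mu$. It is $\rho$-smooth by Lemma \ref{lemma_polish} and the regularity of $\rho$. Conditions (A) and (B) of Theorem \ref{theorem_hiding} hold as in the proof of Theorem \ref{theorem_many}.

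To check condition (C), let $\psi$ be a rule. By Lemma \ref{lemma_small}, there exists $\beta<\rho$ such that $S_\psi(x,u)\cap\rho\subseteq\beta$ for every $(x,u)$. The set
$$
G=\{(x,u)\in X\times Q:u\re\beta\notin T\cap\omega^\beta\}
$$
is the union of fewer than $\rho$ null clopen sets. If $G$ contained a zero set $Z$ of positive measure, these clopen sets together with the complement of $Z$ would contradict Lemma \ref{lemma_polish} for $\sigma_Z$. So $G$ is hollow, hence $\bar{\sigma}(G)=0$. This gives condition (C), and Theorem \ref{theorem_hiding} applies.
\end{proof}

\begin{corollary}\label{corollary_polish}
If some product of Polish spaces is not \Marik, then $\mc$ is singular and $\mc<\cccc$. In particular, every product of Polish spaces is \Marik\ if $\MA$ holds or $\covN<\aleph_\omega$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{theorem_aldaz}, \ref{theorem_many} and \ref{theorem_polish} with Proposition \ref{proposition_mc}.
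\end{proof}

\section{Open questions}\label{section_questions}

By Corollary \ref{corollary_main}, a product of metrizable spaces that is not \Marik\ cannot be constructed in $\ZFC$. We have not been able to rule out a consistent example, which would have to be of the following kind.

\begin{question}
Is it consistent that some product of $\kappa$ metrizable spaces, where $\aleph_\omega\leq\kappa<\cccc$, is not \Marik?
\end{question}

For the powers of $\omega$, the results of Section \ref{section_polish} leave only one configuration to consider.

\begin{question}
Assume that $\mc$ is singular and $\mc\leq\kappa<\cccc$. Must $\omega^\kappa$ be \Marik?
\end{question}

\begin{thebibliography}{99}

\bibitem{amz} C. Agostini, A. Medini, L. Zdomskyy. Countable spaces, realcompactness, and the pseudointersection number. arXiv preprint, October 2023.

\bibitem{aldaz} J. M. Aldaz. Borel extensions of Baire measures. \emph{Fund. Math.} 154 (1997), 275--293.

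\bibitem{bogachev} V. I. Bogachev. \emph{Measure theory.} Vol. II. Springer, Berlin, 2007.

\bibitem{engelking} R. Engelking. \emph{General topology.} Revised edition. Heldermann, Berlin, 1989.

\bibitem{fremlin_1977} D. H. Fremlin. Uncountable powers of $\mathbf{R}$ can be almost Lindel\"of. \emph{Manuscripta Math.} 22 (1977), 77--85.

\bibitem{fremlin_book} D. H. Fremlin. \emph{Measure theory.} Vol. 5. Torres Fremlin, Colchester, 2008.

\bibitem{gulko} S. P. Gul'ko. On properties of subsets of $\Sigma$-products. \emph{Dokl. Akad. Nauk SSSR} 237 (1977), 505--508.

\bibitem{haydon} R. Haydon. On compactness in spaces of measures and measurecompact spaces. \emph{Proc. London Math. Soc.} (3) 29 (1974), 1--16.

\bibitem{kechris} A. S. Kechris. \emph{Classical descriptive set theory.} Springer, New York, 1995.

\bibitem{kemperman_maharam} J. H. B. Kemperman, D. Maharam. $R^c$ is not almost Lindel\"of. \emph{Proc. Amer. Math. Soc.} 24 (1970), 772--773.

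\bibitem{marik} J. \Marik. The Baire and Borel measure. \emph{Czechoslovak Math. J.} 7 (1957), 248--253.

\bibitem{moran} W. Moran. The additivity of measures on completely regular spaces. \emph{J. London Math. Soc.} 43 (1968), 633--639.

\bibitem{ohta_tamano} H. Ohta, K. Tamano. Topological spaces whose Baire measure admits a regular Borel extension. \emph{Trans. Amer. Math. Soc.} 317 (1990), 393--415.

\bibitem{ulmer} M. Ulmer. $C$-embedded $\Sigma$-spaces. \emph{Pacific J. Math.} 46 (1973), 591--602.

\end{thebibliography}

\end{document}
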